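\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Mp}{M_{\rm Pl}}
\begin{document}

\title{Bounds on the couplings of quintessence to kaons and quarks
from the concavity of the proton mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quintessence can have nineteen scalar Yukawa couplings to the quarks and the
electron. At leading order, tests of free fall and of drifting constants are
blind to fifteen combinations, including those that control the $K_L$-$K_S$
mass difference. We show that couplings linear in the field cannot cancel in
the curvature of the proton-to-electron mass ratio, which clocks and quasar
spectra together measure. Taking the light-quark masses in QCD units to be
constant within $3\times10^{-4}$, we find that the couplings of $K_L$ and
$K_S$ differ by less than $1.7\times10^{-16}\,\Mp/|\Delta\phi|$, where
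$\Delta\phi$ is the distance rolled since redshift $0.89$. For an equation of
state $w=-0.9$ this is $7\times10^{-16}$. The limit is ten times stronger than
the one from the size of the mass difference, and it allows any flavor
structure and any cancellation among the couplings. The same argument limits
the $s$-$d$ Yukawa coupling to $2.2\times10^{-22}$.
\end{abstract}

\maketitle

Baryon acoustic oscillations, combined with supernova and microwave background
data, have lately given indications that dark energy evolves \cite{desi}. The
standard model of evolving dark energy is quintessence \cite{quint}, a nearly
massless scalar $\phi$ which moves by a sizeable fraction of the reduced Planck
mass, $\Mp=2.4\times10^{18}$ GeV, in a Hubble time. Any coupling of such a
field to matter threatens both to violate the equivalence principle and to make
the constants of nature drift \cite{carroll}.

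Horvat \cite{horvat} applied this observation to fermion mass differences,
following a related study of the dilaton \cite{kps}. Let
$\beta_{L,S}=\Mp\,d\ln m_{L,S}/d\phi$ be the couplings of the two neutral
kaons. If the present field value is $\phi_0\sim\Mp$, and the splitting that it
induces does not cancel against the bare one, the measured splitting requires
\begin{equation}
|\Delta\beta_{LS}|\equiv|\beta_L-\beta_S|<7\times10^{-15}\;.
\label{old}
\end{equation}
A tadpole graph in the cosmic neutrino background gave him a second, weaker
limit of $1.4\times10^{-11}$.

Experiment has since advanced greatly. MICROSCOPE finds an E\"otv\"os parameter
of $(-1.5\pm2.7)\times10^{-15}$ \cite{micro}, which translates into very strong
limits on the couplings to gluons, light quarks and electrons \cite{dd}.
Molecular spectra constrain a rolling field \cite{thompson}, and clocks limit
the drift of the strange and charm masses, taken one at a time \cite{fm}. These
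results do not cover the whole parameter space behind (\ref{old}). A charm
coupling can be offset in the nucleon by a top coupling while still changing
$m_L-m_S$. A flavor-changing coupling changes $m_L-m_S$ through the Cabibbo
angle $\theta$, and reaches the nucleon at first order only through the weak
interaction. Dine {\it et al.} \cite{dine} estimated the latter effect in a
Nelson-Barr model, where their MICROSCOPE limit amounts to
$\Mp|d\theta/d\phi|\lesssim40$. Guo {\it et al.} \cite{guo} computed the
second-order mass shifts caused by off-diagonal couplings of down-type quarks,
and used them to constrain oscillating dark matter with the diagonal couplings
set to zero.

Here we keep all diagonal and off-diagonal couplings free at once. We derive a
sum rule which equates the nonlinear part of the variation of $\mu=m_p/m_e$ to
a positive definite form in the quark couplings. It bounds each of them, and
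hence $\Delta\beta_{LS}$, whatever cancellations occur at first order. The
second-order shifts of \cite{guo} are one ingredient. The positivity of the
full form and the resulting bounds are, to our knowledge, new.

Let $x=(\phi-\phi_0)/\Mp$. We take the linear Yukawa coupling of \cite{horvat}
and allow it a general flavor structure,
\begin{equation}
{\cal L}=-\sum_{ij}\bar q_i\,M_{ij}(x)\,q_j-m_e(1+\beta_ex)\,\bar ee\;,\qquad
M_{ij}(x)=m_i\delta_{ij}+x\,\beta_{ij}\sqrt{m_im_j}\;.
\label{model}
\end{equation}
The $m_i$ are the present quark masses at a common renormalization scale. The
matrix $\beta$ consists of two arbitrary Hermitian $3\times3$ blocks, one for
each quark charge, so there are nineteen real couplings including $\beta_e$.
The Fermi constant $G_F$ and the gauge couplings above the top mass do not
depend on $\phi$, and the field is not screened. We neglect electroweak
corrections to the masses and treat the $c$, $b$ and $t$ thresholds at leading
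order.

One-loop matching at these thresholds gives the three-flavor QCD scale
$\Lambda\propto(m_cm_bm_t)^{2/27}$ \cite{svz}. With a prime denoting $d/dx$,
its present coupling is
\begin{equation}
\beta_\Lambda=(\ln\Lambda)'=\tfrac{2}{27}(\beta_{cc}+\beta_{bb}+\beta_{tt})\;.
\end{equation}
If
\begin{equation}
\beta_{uu}=\beta_{dd}=\beta_{ss}=\beta_e=\beta_\Lambda\;,
\label{blind}
\end{equation}
all the masses relevant to atoms change by a common factor at first order.
Constancy of the fine-structure constant adds one condition, which a muon
coupling can meet. Thus (\ref{blind}) defines a fifteen-dimensional space of
couplings to which free fall and clock drifts are blind. It contains all twelve
flavor-changing couplings and all three diagonal heavy-quark couplings.

We shall compare the present epoch with redshift $z=0.89$, choosing the sign of
$\phi$ so that $x=X>0$ at that redshift. For $q=u,d,s$, let $r_q(x)$ be the
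change of $\ln(m_q/\Lambda)$ from its present value. We make two assumptions:
\begin{itemize}
\item[(a)] for $0\le x\le X$, every mass stays within a factor of two of its
present value;
\item[(b)] $|r_q(X)|\le\eta=3\times10^{-4}$.
\end{itemize}
Assumption (b) concerns only low-energy constants and says nothing about how
their constancy comes about. It is weaker than the published limits. The drift
$(7.1\pm4.4)\times10^{-15}\,{\rm yr}^{-1}$ of the mean light-quark mass over
$\Lambda$ \cite{guena} corresponds to $1.3\times10^{-4}$ over 8 Gyr at two
standard deviations, and the limit $7.9\times10^{-16}\,{\rm yr}^{-1}$ on the
strange mass \cite{fm} to $6\times10^{-6}$. We list it as an assumption because
those analyses do not separate all three ratios.

By dimensional analysis, $\ln m_p=\ln\Lambda+p(r_u,r_d,r_s)$ for some function
$p$. Its derivatives at the origin are the sigma-term fractions
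$f_q=\langle p|m_q\bar qq|p\rangle/m_p$. Setting
$f_c=f_b=f_t=f_h\equiv\frac{2}{27}(1-f_u-f_d-f_s)$, we can write
\begin{equation}
\frac{m_p(x)}{m_p(0)}=G(x)\,e^{R(x)}\;,\qquad
G(x)=\prod_{i=1}^{6}\left[\frac{m_i(x)}{m_i(0)}\right]^{f_i}\;,
\label{G}
\end{equation}
where the $m_i(x)$ are the eigenvalues of $M(x)$ and
$R=p(r)-p(0)-\sum_qf_qr_q$. The remainder obeys $R(0)=R'(0)=0$ and
$|R(X)|\le C\eta^2/2$, where $C$ bounds
$\sum_{qq'}|\partial^2p/\partial r_q\partial r_{q'}|$. The natural size of $C$
is $\sum_qf_q\simeq0.1$. We allow it to be as large as unity, so that
$|R(X)|<5\times10^{-8}$.

We now show that $G$ is concave. At any $x$, define the couplings in the
eigenbasis of $M(x)$ by $b_{ij}=\langle i|M'|j\rangle/\sqrt{m_i(x)m_j(x)}$, so
that $b(0)=\beta$. Since $M''=0$, perturbation theory gives exactly
\begin{equation}
(\ln m_i)'=b_{ii}\;,\qquad
(\ln m_i)''=-b_{ii}^2+2\sum_{j\ne i}|b_{ij}|^2\frac{m_j}{m_i-m_j}\;.
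\label{pt}
\end{equation}
Insert this into $G''/G=(\ln G)''+[(\ln G)']^2$ and collect the two terms
belonging to each pair of quarks. The result is $G''=-QG$, with
\begin{equation}
Q=\sum_if_ib_{ii}^2-\Big(\sum_if_ib_{ii}\Big)^2
+2\sum_{i<j}\omega_{ij}|b_{ij}|^2\;,\qquad
\omega_{ij}=\frac{f_im_j-f_jm_i}{m_j-m_i}\;.
\label{Q}
\end{equation}
Here $i<j$ runs over pairs of equal charge, with $i$ the lighter quark. Put
$F=\sum_if_i$. The Cauchy-Schwarz inequality gives
$(\sum_if_ib_{ii})^2\le F\sum_if_ib_{ii}^2$, so the diagonal part of $Q$ is
positive definite if $F<1$. The weight $\omega_{ij}$ is positive if
$f_i/m_i>f_j/m_j$, that is, if the lighter quark has the larger scalar density
in the proton. Level repulsion then lowers the proton mass. This step from
eigenvalues to matrices is an instance of the convexity principle of Davis
\cite{davis}.

Both conditions hold by a wide margin. We use the lattice values
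$\sigma_{\pi N}=42$ MeV and $\sigma_s=45$ MeV and an isovector scalar charge of
$1.0$ \cite{flag}, with $m_u,m_d,m_s=2.16,\,4.70,\,93.5$ MeV \cite{pdg} and
$m_c=1.1$ GeV at the scale 2 GeV. Then
\begin{gather}
f_u=0.015\;,\quad f_d=0.028\;,\quad f_s=0.048\;,\quad f_h=0.067\;,\quad
F=0.293\;,\nonumber\\
\omega_{uc}=\omega_{ut}=0.015\;,\quad\omega_{ds}=0.027\;,\quad
\omega_{db}=0.028\;,\quad\omega_{sb}=0.048\;,\quad\omega_{ct}=0.067\;.
\label{num}
\end{gather}
Under (a), every $\omega_{ij}$ remains above $0.01$, as does every $(1-F)f_i$.
Furthermore $b(x)$ is similar to $M^{-1}M'$, and hence to
$(1+x\beta)^{-1}\beta$. In terms of the six eigenvalues $\lambda_k$ of $\beta$,
\begin{equation}
Q(x)\ge0.01\,{\rm Tr}\,b^2=0.01\sum_k\frac{\lambda_k^2}{(1+\lambda_kx)^2}\;.
\end{equation}
Assumption (a) also gives $G\ge2^{-F}>0.8$. Taylor's formula with integral
remainder therefore yields the sum rule
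\begin{equation}
\Delta\equiv1+G'(0)X-G(X)=\int_0^X(X-x)\,G\,Q\,dx
\ge0.008\sum_k\left[\lambda_kX-\ln(1+\lambda_kX)\right]\;.
\label{sumrule}
\end{equation}
No expansion in the couplings has been made. Each term on the right is positive
unless its $\lambda_k$ vanishes.

The left side of (\ref{sumrule}) is measurable. Let $a=(\ln\mu)'$ at $x=0$, and
let $\delta=\mu(X)/\mu(0)-1$. Equations (\ref{model}) and (\ref{G}) give
$G'(0)=a+\beta_e$ and $G(X)=(1+\delta)(1+\beta_eX)e^{-R(X)}$. To first order in
the small quantities $\delta$ and $R$,
\begin{equation}
\Delta=aX-[\delta-R(X)]\,(1+\beta_eX)\;,\qquad
|aX|=\left|\frac{\dot\mu}{\mu}\right|_0T\;,\qquad
T\equiv\frac{X}{|\dot x_0|}\;.
\label{obs}
\end{equation}
For the two observables we use the Yb$^+$/Cs clock comparison \cite{lange} and
the methanol absorption at $z=0.89$ toward PKS 1830$-$211 \cite{muller}:
\begin{equation}
\left(\frac{\dot\mu}{\mu}\right)_0=(-8\pm36)\times10^{-18}\,{\rm yr}^{-1}\;,
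\qquad\delta=(-1.8\pm1.2)\times10^{-7}\;.
\label{data}
\end{equation}

The potential of $\phi$ enters only through $X$ and $T$. For a constant
equation of state,
$|\dot x|=H_0\sqrt{3\Omega_\phi(1+w)}\,(1+z)^{3(1+w)/2}$. Our benchmark is
$w=-0.9$, $\Omega_\phi=0.69$ and $H_0=68$ km\,s$^{-1}$\,Mpc$^{-1}$. It gives a
look-back time of $7.3$ Gyr, $T=7.6$ Gyr and $X=0.24$. For a field which is
gaining speed, $T$ is smaller than the look-back time. We take $T\le8$ Gyr from
now on; other values are easily inserted in (\ref{obs}).

Using at first only $1+\beta_eX\le2$, we find $\Delta<2\times10^{-6}$ at two
standard deviations. The sum rule then forces $|\lambda_k|X<0.023$ for every
$k$, and consequently $|\beta_e|X=|G'(0)-a|X<0.007$. Large couplings are thus
excluded, and we may expand in $x$. The expansion is not spoiled by the mass
hierarchy, because $b'$ is bilinear in $b$ with coefficients $1/2$ or
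$m_k/(m_i-m_k)$, none much larger than unity in magnitude. Hence
$\Delta=Q_0X^2/2$ up to corrections of a few per cent, where $Q_0=Q(0)$. Let
both central values in (\ref{data}) enter with the sign that weakens the bound.
Then $\Delta=(2.4\pm3.1)\times10^{-7}+R(X)$, and at two standard deviations
\begin{equation}
Q_0X^2<2\times10^{-6}\;.
\label{master}
\end{equation}

This confines the quark couplings to an ellipsoid. The diagonal block
$f_i\delta_{ij}-f_if_j$ of (\ref{Q}) has the inverse
$\delta_{ij}/f_i+1/(1-F)$. For any real coefficients $v$, the Cauchy-Schwarz
inequality therefore gives
\begin{gather}
\Big|\sum_iv_i\beta_{ii}+\sum_{i<j}v_{ij}\,{\rm Re}\,\beta_{ij}\Big|
\le N\sqrt{Q_0}\;,\nonumber\\
N^2=\sum_i\frac{v_i^2}{f_i}+\frac{(\sum_iv_i)^2}{1-F}
+\sum_{i<j}\frac{v_{ij}^2}{2\omega_{ij}}\;.
\label{dual}
\end{gather}

We are now ready for the kaons. At constant $x$, the theory (\ref{model}) is
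the standard model with shifted masses and mixing angles, so the splitting
remains of second order in the weak interaction. The third generation
contributes at the per cent level and may be dropped. Apart from logarithms of
the weak scale, dimensional analysis gives
\begin{equation}
\rho\equiv\frac{m_L-m_S}{m_S}
=G_F^2\Lambda^4\sin^22\theta\;
K\!\left(\frac{m_c}{\Lambda},\frac{m_q}{\Lambda}\right)\;,
\end{equation}
and $\rho=7.0\times10^{-15}$ today \cite{pdg}. Differentiating, we obtain
\begin{equation}
\frac{\Delta\beta_{LS}}{\rho}=4\beta_\Lambda+k_c(\beta_{cc}-\beta_\Lambda)
+4\cot2\theta\;\theta'+\sum_qk_qr_q'\;,
\label{kaon}
\end{equation}
where $k_i=\partial\ln K/\partial\ln m_i$. The box diagram gives $k_c=2$
\cite{gl}, and the short-distance part is estimated to supply $0.9\pm0.3$ of
the splitting \cite{bg}. The $k_q$ are not known accurately. To cover these
hadronic uncertainties we allow $0\le k_c\le3$ and $\sum_q|k_q|\le5$. The
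first-order rotation of the eigenvectors of $M$ gives, in the standard phase
convention,
\begin{equation}
\theta'=\frac{\sqrt{m_dm_s}}{m_s-m_d}\,{\rm Re}\,\beta_{ds}
-\frac{\sqrt{m_um_c}}{m_c-m_u}\,{\rm Re}\,\beta_{uc}
=0.236\,{\rm Re}\,\beta_{ds}-0.044\,{\rm Re}\,\beta_{uc}\;.
\end{equation}

Since $4\cot2\theta=8.2$, the first three terms of (\ref{kaon}) have the form
(\ref{dual}) with
\begin{equation}
v_b=v_t=\tfrac{2}{27}(4-k_c)\;,\quad v_c=k_c+v_b\;,\quad
v_{ds}=1.94\;,\quad v_{uc}=-0.36\;.
\end{equation}
The norm is largest at $k_c=3$, where $N^2=141+15+74$ and $N=15.2$. By
(\ref{master}), these terms total less than $0.0215/X$. In the last term of
(\ref{kaon}) we use $r_q'X=r_q(X)-r_q''X^2/2$. Equations (\ref{pt}) and
(\ref{master}) give $|r_q''|X^2/2<10^{-4}$, so this term is below
$5\times(4\times10^{-4})/X$. Adding the two parts, we arrive at our main
result,
\begin{equation}
|\Delta\beta_{LS}|<\frac{1.7\times10^{-16}}{X}
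\simeq7\times10^{-16}\left(\frac{0.24}{X}\right)\;.
\label{main}
\end{equation}
At the benchmark this is ten times stronger than (\ref{old}), and it remains
stronger for $1+w\gtrsim10^{-3}$. It makes no reference to $\phi_0$ or to a
bare splitting, and the nineteen couplings may be tuned against one another at
will.

The limit tightens if (\ref{blind}) holds for the bare masses at $\phi=0$, as
it does for purely flavor-changing bare couplings. In the tracker models
considered in \cite{horvat}, that point lies at $x_*\simeq1$. Since $\mu$ is
stationary there, $\delta\simeq Q_0X(x_*-X/2)$. At the benchmark,
$|\delta|<4.2\times10^{-7}$ then gives $Q_0<2\times10^{-6}$ and
$|\Delta\beta_{LS}|<2\times10^{-16}$.

Equation (\ref{master}) also bounds the individual couplings, with no input
from kaon physics. For $X=0.24$, and with all the other couplings left free,
\begin{gather}
|\beta_{cc}|,\,|\beta_{bb}|,\,|\beta_{tt}|<0.024\;,\qquad
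|\beta_{uc}|,\,|\beta_{ut}|<0.035\;,\qquad|\beta_{ct}|<0.017\;,\nonumber\\
|\beta_{ds}|<0.026\;,\qquad|\beta_{db}|<0.025\;,\qquad|\beta_{sb}|<0.020\;.
\label{each}
\end{gather}
All of these scale as $1/X$. For a single diagonal coupling the first-order
limits \cite{dd,fm} are far stronger, but they disappear on the space
(\ref{blind}). From (\ref{dual}) we also find that the Cabibbo angle has
changed by less than $1.5\times10^{-3}$ since $z=0.89$. The Yukawa coupling of
$\phi$ to $\bar ds$ obeys
\begin{equation}
|y_{ds}|=|\beta_{ds}|\frac{\sqrt{m_dm_s}}{\Mp}
<2.2\times10^{-22}\left(\frac{0.24}{X}\right)\;.
\end{equation}
For comparison, the NA62 limit of $2.9\times10^{-11}$ on the branching ratio of
$K^+\to\pi^+\phi$ \cite{ziegler} gives $|y_{ds}|\lesssim10^{-13}$.

Let us examine how firm these results are. Higher-order QCD corrections at the
charm threshold change the coefficients in (\ref{Q}) by a modest fraction; for
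example, $f_c=0.083$ is used in \cite{fm}. The bounds depend only on the square
roots of these coefficients. Such corrections cannot introduce a term linear in
the couplings into (\ref{sumrule}), because the linear term is removed using
the measured drift.

We have, however, accepted the published interpretation of (\ref{data}) as
measurements of $\mu$. This neglects small effects such as a dependence of the
cesium nuclear moment on $m_c/\Lambda$. A check without clocks is provided by
ammonia, which has been observed at two redshifts. The results are
$\delta_2=(-3.5\pm1.2)\times10^{-7}$ at $z=0.685$ \cite{kanekar} and
$|\delta|<1.4\times10^{-6}$ at $z=0.89$, at three standard deviations
\cite{henkel}. The nearer absorber lies at $x=\xi X$, with $\xi=0.86$ at the
benchmark. To second order, and neglecting $R$,
\begin{equation}
\delta_2-\xi\delta=\tfrac12\,\xi(1-\xi)\,Q_0X^2\;.
\end{equation}
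Any contamination that is linear in $x$ and common to the two measurements
drops out. With the quoted errors, the left side is below $1.2\times10^{-6}$ in
magnitude at two standard deviations, so $Q_0X^2\lesssim2\times10^{-5}$. The
resulting limit on $\Delta\beta_{LS}$ is about three times weaker than
(\ref{main}) and still improves on (\ref{old}).

The form (\ref{model}) is essential, and in this respect our result is less
general than (\ref{old}). Adding
$\frac12x^2\gamma_{ij}\sqrt{m_im_j}$ to $M_{ij}$ and $\frac12x^2\gamma_em_e$ to
the electron mass replaces $Q_0$ by $Q_0-\sum_if_i\gamma_{ii}+\gamma_e$ at
second order. The bounds survive if $\sum_if_i\gamma_{ii}\le\gamma_e$.
Otherwise they can be evaded by a second tuning, independent of (\ref{blind}).
An example is $m_c\propto e^{\beta x}$ with $m_t\propto e^{-\beta x}$.
Pseudoscalar quark couplings, or couplings that mix the electron with heavier
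leptons, could also offset $Q_0$.

We turn finally to the effects of a medium. The tadpole graph of \cite{horvat}
describes a displacement of $\phi$ sourced by relic neutrinos, and so it is
part of $x(t)$. The derivation of (\ref{master}) does not use the equation of
motion of $\phi$. Hence, for $T\le8$ Gyr, the vacuum and tadpole contributions
together have changed $m_L/m_S$ by less than $1.7\times10^{-16}$ since
$z=0.89$, whatever the neutrino masses and couplings. The neutrino couplings
themselves do not enter $\mu$, and we obtain no new limit on them.

For a medium of baryons the sign of $Q$ has a further consequence. The least
coupling principle \cite{dp}, invoked in \cite{horvat} to explain small
couplings, requires matter to attract $\phi$ to a point where it decouples. At
such a point (\ref{blind}) holds with $\beta_\Lambda=0$, so $R''=0$. A dilute
gas of protons with mass density $\rho_b$ then contributes
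\begin{equation}
\delta m_\phi^2=\frac{\rho_b}{\Mp^2}\,\frac{m_p''}{m_p}
=-\frac{\rho_b}{\Mp^2}\,Q\;,
\end{equation}
which is negative unless all the quark couplings vanish. With linear Yukawa
couplings, ordinary matter therefore pushes the field away from the decoupling
point.

In conclusion, the linear scalar couplings of quintessence to quarks enter the
curvature of the proton-to-electron mass ratio through a positive definite
form. Existing data on this curvature close the directions that free-fall and
drift experiments leave open. Under assumptions (a) and (b), and for $w=-0.9$,
the heavy-quark and flavor-changing couplings are all at most a few per cent of
Planck strength, and the couplings of $K_L$ and $K_S$ differ by less than about
$7\times10^{-16}$.

\end{document}
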